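\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Atilde}{\tilde{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gtilde}{\tilde{G}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\lexp}[2]{{}^{#1}#2}
\newcommand{\Ntilde}{\tilde{N}}
\newcommand{\Otilde}{\tilde{O}}
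\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Isomorphisms of modular group algebras over extension fields\footnote{{\bf MR Subject Classification:} 20C05, 16S34, 20D15. {\bf Keywords:} Modular isomorphism problem; finite $2$-groups; extension of scalars}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
It has been an open question whether two finite $p$-groups whose group algebras are isomorphic over some field of characteristic $p$ must have isomorphic group algebras over $\FF_p$. We show that the answer is negative. For every $m\ge1$ we construct two finite $2$-groups whose group algebras over a field $k$ of characteristic $2$ are isomorphic if and only if $k$ contains the field with $2^{2^m}$ elements.
\end{abstract}


\section{Introduction}\label{sec intro}

Let $G$ and $H$ be finite $p$-groups and let $k$ be a field of characteristic $p$. The modular isomorphism problem, see \cite{Brauer}, asks if $kG\cong kH$ implies $G\cong H$. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found counterexamples for $p=2$, and these were generalized in \cite{MS24} and \cite{BZ}. In all these examples the isomorphism exists over the prime field. It remained open whether the choice of $k$ matters at all, that is, whether
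\begin{equation}\label{eqn question}
  kG\cong kH\quad\Longrightarrow\quad \FF_pG\cong\FF_pH\,.
\end{equation}
The question of the role of the field is raised in \cite{MR} and is the subject of \cite{MS25}. Garc\'ia-Lucas and del R\'io \cite{GR} proved that $k$ may be replaced by some finite field, and Liu \cite{Liu} proved (\ref{eqn question}) for finite fields whose degree satisfies a coprimality condition depending on $G$. Margolis and Sakurai showed that groups of order dividing $64$ are determined by their group algebras over every field of characteristic $2$, see \cite{MS26}. They also observed in \cite[Example~2.11]{MS25} that the analogue of (\ref{eqn question}) fails for the quotients of $kD_8$ and $kQ_8$ by the cubes of their radicals. The algebras $kD_8$ and $kQ_8$ themselves are not isomorphic over any field of characteristic $2$.

We show that (\ref{eqn question}) is false. For $n\ge3$ set
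\begin{equation*}
  p_n(T):=T^{2^{n-2}}+T+1\in\FF_2[T]\,.
\end{equation*}
The Main Theorem~\ref{thm main} provides two finite $2$-groups whose group algebras over a field $k$ of characteristic $2$ are isomorphic precisely when $p_n$ has a root in $k$. For $n=3$ they are isomorphic over $\FF_4$ and not over $\FF_2$. Other values of $n$ require extensions of arbitrarily large degree, see Corollary~\ref{cor fields}. Thus the finite field in the reduction theorem of \cite{GR} cannot be chosen independently of the groups, see Corollary~\ref{cor no test field}.

Our groups contain many copies of the two-generator groups underlying the examples in \cite{GMR}. We use the observation of Margolis and Sakurai \cite[Section~3]{MS24} that a sum of generators with central squares again has a central square. We attach these groups to an abelian group, whose relations turn the existence of a suitable graded isomorphism into the equation $p_n(c)=0$. In Section~\ref{sec graded} we show how to enlarge the groups so that arbitrary isomorphisms give rise to graded ones. This uses purity of the branch locus to recover a group action from its ring of invariants, an idea familiar from the theory of quotient singularities, cf.~\cite{Prill}.

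\begin{notation}
From now on all fields have characteristic $2$, and $\kbar$ is an algebraic closure of $k$. Homomorphisms of $k$-algebras are $k$-linear and unital. A group homomorphism and its linear extension to group algebras carry the same name, and so do a linear map and its scalar extensions. We write $J(A)$ for the Jacobson radical of $A$, and $\inn_w$ for the map $a\mapsto waw^{-1}$ given by a unit $w$. Group commutators are $[g,h]=g^{-1}h^{-1}gh$.

\smallskip
If a group $R$ acts on $L$, we write $\lexp{g}{l}$ for the action and $L^R$ for the fixed points. If $R$ is a finite $2$-group acting on a finite group $L$, the {\em Brauer homomorphism} $\Br_R\colon(kL)^R\to k[L^R]$ deletes all terms outside $L^R$. It is a $k$-algebra homomorphism. If $\theta$ is a group homomorphism on $L$ which is constant on $R$-orbits, then
\begin{equation}\label{eqn Brauer}
  \theta(\Br_R(a))=\theta(a)\quad\text{for all $a\in(kL)^R$,}
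\end{equation}
because non-trivial orbits have even length.
\end{notation}


\section{Graded isomorphisms}\label{sec graded}

In this section we fix a non-trivial finite $2$-group $\Gamma$ and two finite $2$-groups $G$ and $\Gtilde$ of the same order, each with an epimorphism onto $\Gamma$. The kernels are denoted by $U$ and $\tilde U$. The algebras $kG$ and $k\Gtilde$ are then $\Gamma$-graded.

\begin{definition}\label{def graded}
{\rm (a)} Let $\alpha\in\Aut(\Gamma)$. A homomorphism of $\Gamma$-graded algebras is {\em $\alpha$-graded} if it maps the component of degree $\gamma$ into that of degree $\alpha(\gamma)$, for all $\gamma\in\Gamma$. For $\alpha=\mathrm{id}$ we call it {\em graded}. We say that $\alpha$ is {\em admissible} if it maps every subgroup of $\Gamma$ to a conjugate of itself.

\smallskip
{\rm (b)} Let $\Gamma_1,\ldots,\Gamma_l$ represent the conjugacy classes of subgroups of $\Gamma$, and let $\Lambda$ be the $\Gamma$-set consisting of $i+1$ copies of $\Gamma/\Gamma_i$ for each $i$. For $d\ge1$ set
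\begin{equation*}
  G_d:=(\ZZ/2^d\ZZ)^\Lambda\rtimes G\quad\text{and}\quad
  \Gtilde_d:=(\ZZ/2^d\ZZ)^\Lambda\rtimes\Gtilde\,,
\end{equation*}
where $G$ and $\Gtilde$ permute the coordinates via $\Gamma$.
\end{definition}

A graded isomorphism $kG\to k\Gtilde$ extends to an isomorphism $kG_d\to k\Gtilde_d$ which is the identity on $(\ZZ/2^d\ZZ)^\Lambda$. We need a weak converse, and first pass to the limit over $d$. Let $S:=k[[T_\lambda\mid\lambda\in\Lambda]]$, with $\Gamma$ permuting the variables, and form the skew group algebras
\begin{equation*}
  A:=S\rtimes G\quad\text{and}\quad\Atilde:=S\rtimes\Gtilde\,.
\end{equation*}
They are local, complete with respect to their radicals, and $\Gamma$-graded with $S$ in degree $1$. Factoring out the elements $T_\lambda^{2^d}$ gives $kG_d$ and $k\Gtilde_d$.

We will use the Zariski--Nagata purity theorem in the following form, see \cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA}. If a finite separable extension of the fraction field of a regular noetherian domain $S_0$ is unramified at all primes of height one, then the integral closure of $S_0$ in this extension is finite \'etale over $S_0$. In particular, the extension is trivial if $S_0$ is complete local with algebraically closed residue field.

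\begin{proposition}\label{prop purity}
Suppose that $k$ is algebraically closed and that $\varphi\colon A\to\Atilde$ is an isomorphism. Then $\inn_w\circ\varphi$ is $\alpha$-graded for some unit $w$ of $\Atilde$ and some admissible $\alpha\in\Aut(\Gamma)$.
\end{proposition}

\begin{proof}
Choose $e$ with $2^e\ge|G|$. Let $S_0=k[[T_\lambda^{2^e}\mid\lambda\in\Lambda]]$ be the ring of $2^e$-th powers in $S$, and set $B:=S_0^\Gamma$. Then $B$ is a normal noetherian domain over which $S_0$ is finite. Since $S$ is a domain and $\Gamma$ acts faithfully on $S_0$, the homogeneous components of $A$ are
\begin{equation}\label{eqn components}
  A_\gamma=\{a\in A\mid af=\gamma(f)a\text{ for all }f\in S_0\}\,,
\end{equation}
and likewise for $\Atilde$. A central element of $A$ therefore lies in $A_1=S\otimes kU$. It has the form $a_0+a_1$ with $a_0\in S^\Gamma$ and $a_1\in S\otimes J(kU)$, and its $2^e$-th power is $a_0^{2^e}$. As $S^\Gamma$ is central, $B$ is the set of $2^e$-th powers of central elements of $A$. The same holds in $\Atilde$, so $\varphi$ restricts to an automorphism of $B$.

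\smallskip
Next we extend this automorphism to $S_0$. Let $F$ and $F_0$ be the fraction fields of $S_0$ and $B$. The set $\Lambda$ contains at least two regular orbits. Hence, for $\gamma\neq1$, the elements $\gamma(f)-f$, $f\in S_0$, generate an ideal of height at least $2$. Thus all primes of height one of $S_0$ have trivial inertia group. So $F/F_0$ is unramified at every prime $\mathfrak p$ of height one of $B$, and for such $\mathfrak p$ we have an isomorphism
\begin{equation}\label{eqn Galois}
  (S_0\otimes_BS_0)_{\mathfrak p}\to\prod_{\gamma\in\Gamma}(S_0)_{\mathfrak p}\,,\quad
  f\otimes f'\mapsto(f\gamma(f'))_\gamma\,.
\end{equation}
If $F'/F_0$ is any finite separable extension which is unramified in height one, then a compositum $FF'$ is unramified in height one over $S_0$, and purity gives $FF'=F$. So $F$ is the largest such extension of $F_0$. It follows that $\varphi|_B$ extends to an automorphism $\sigma$ of $F$. This automorphism preserves the integral closure $S_0$ of $B$ and normalizes $\Gamma=\mathrm{Gal}(F/F_0)$.

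\smallskip
Let $S_0\otimes_BS_0$ act on $\Atilde$ by $(f\otimes f')\cdot a:=\sigma(f)\,a\,\varphi(f')$. Over the first tensor factor this module is free of finite rank. Since $S_0$ is the intersection of the rings $(S_0)_{\mathfrak p}$, the module $\Atilde$ is the intersection of its localizations $\Atilde_{\mathfrak p}$ in $\Atilde\otimes_BF_0$. By (\ref{eqn Galois}), the primitive idempotents $\epsilon_\gamma$, $\gamma\in\Gamma$, of $F\otimes_{F_0}F$ preserve each $\Atilde_{\mathfrak p}$. So they preserve $\Atilde$, and $\Atilde=\bigoplus_\gamma\epsilon_\gamma\cdot\Atilde$. As $\Atilde$ is local, some summand $\epsilon_\gamma\cdot\Atilde$ contains a unit $w$. On this summand $1\otimes f$ and $\gamma(f)\otimes1$ act in the same way. Hence $w\varphi(f)=\sigma(\gamma(f))w$ for all $f\in S_0$.

Thus $\inn_w\circ\varphi$ restricts to the automorphism $\tau:=\sigma\gamma$ of $S_0$. By (\ref{eqn components}) it is $\alpha$-graded, where $\alpha$ is conjugation by $\tau$ on $\Gamma$. Moreover, $\tau$ induces an isomorphism between the $k\Gamma$-module $J(S_0)/J(S_0)^2\cong k\Lambda$ and its twist by $\alpha$. The modules $k[\Gamma/\Gamma_i]$ are indecomposable with vertex $\Gamma_i$, and their multiplicities in $k\Lambda$ are pairwise distinct. By the Krull--Schmidt theorem, $\alpha$ is admissible.
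\end{proof}

\begin{theorem}\label{thm reduction}
Let $p(T)\in\FF_2[T]$ be a polynomial with the following property.

\smallskip
{\rm ($*$)} If $k$ is a field and $\psi\colon kG\to k\Gtilde$ is a homomorphism such that $\inn_w\circ\psi\colon\kbar G\to\kbar\Gtilde$ is an $\alpha$-graded isomorphism, for some unit $w\in\kbar\Gtilde$ and some admissible $\alpha$, then $p(T)$ has a root in $k$.

\smallskip
\noindent
Then there exists $d_0$ such that, for all $d\ge d_0$ and all fields $k$ with $kG_d\cong k\Gtilde_d$, the polynomial $p(T)$ has a root in $k$.
\end{theorem}

\begin{proof}
Suppose that for infinitely many $d$ there is a field $k_d$ without a root of $p(T)$ and an isomorphism $\varphi_d\colon k_dG_d\to k_d\Gtilde_d$. Let $k$ be a non-principal ultraproduct of these fields. Then $k$ is a field of characteristic $2$ without a root of $p(T)$.

Over any field, $A/J(A)^e$ is the scalar extension of the corresponding finite-dimensional $\FF_2$-algebra. For $e\le2^d$ it is also the quotient of the group algebra of $G_d$ by the $e$-th power of its radical. The same holds for $\Atilde$. For fixed $e$, write the isomorphisms induced by the $\varphi_d$ on these quotients as matrices with respect to fixed $\FF_2$-bases. The ultraproduct of these matrices defines an isomorphism $A/J(A)^e\to\Atilde/J(\Atilde)^e$ over $k$. These isomorphisms are compatible as $e$ varies. Their limit is an isomorphism $\varphi\colon A\to\Atilde$ over $k$, and the limit of their scalar extensions is an isomorphism between the corresponding algebras over $\kbar$, again denoted by $\varphi$.

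Let $\rho\colon\Atilde\to k\Gtilde$ send every $T_\lambda$ to $0$, and set $\psi:=\rho\circ\varphi|_{kG}$. From now on work over $\kbar$ and choose $w$ and $\alpha$ as in Proposition~\ref{prop purity}. Then $\psi':=\inn_{\rho(w)}\circ\psi$ is $\alpha$-graded. The isomorphism $\inn_w\circ\varphi$ maps $S\otimes\kbar U$ onto $S\otimes\kbar\tilde U$, and hence maps the largest nilpotent ideal $S\otimes J(\kbar U)$ onto $S\otimes J(\kbar\tilde U)$. So $\psi'(J(\kbar U))$ generates the ideal $J(\kbar\tilde U)$, and therefore spans it modulo its square. This gives $\psi'(\kbar U)=\kbar\tilde U$. The image of $\psi'$ also contains a homogeneous unit of every degree. Thus $\psi'$ is surjective, and bijective since $|G|=|\Gtilde|$. Now ($*$) yields a root of $p(T)$ in $k$, a contradiction.
\end{proof}


\section{Construction of the groups}\label{sec groups}

For the rest of the paper we fix $n\ge3$ and a Klein four-group $V=\langle q\rangle\times\langle r\rangle$. We begin with the abelian part of the construction.

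\begin{definition}\label{def M}
Let $M$ be the abelian group with generators $u_g$, $v_g$, for $g\in V$, and relations
\begin{equation*}
  u_{gr}=u_g\,,\qquad u_g^4=1\,,\qquad v_g^{2^n}=u_g^2\,.
\end{equation*}
The group $V$ acts on $M$ by multiplying the indices. Set
\begin{equation*}
  u:=u_1\,,\quad v:=v_1\,,\quad x:=u_1u_q\,,\quad y_g:=v_gv_{gq}^{-1}u_g\,,\quad y:=y_1\,.
\end{equation*}
Let $\pi\colon M\to\bar M$, $m\mapsto\bar m$, be the largest elementary abelian quotient on which $r$ acts trivially. It has basis $\bar u,\bar u_q,\bar v,\bar v_q$. We set $M_1:=\pi^{-1}(\langle\xbar,\ybar\rangle)$ and $X:=M/M_1$.
\end{definition}

Every element of $M$ is uniquely of the form $u^iu_q^j\prod_gv_g^{i_g}$ with $0\le i,j<4$ and $0\le i_g<2^n$, and $M$ has exponent $2^{n+1}$. The element $x$ has order $4$ and is fixed by $V$, and
\begin{equation}\label{eqn x and y}
  y_gy_{gq}=x\,,\qquad y_g^{2^n}=x^2\,,\qquad \ybar_r=\ybar\,,\qquad \ybar_q=\ybar_{qr}=\xbar\ybar\,.
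\end{equation}
In particular, $M_1$ is $V$-stable and contains $x$ and all $y_g$. The group $X$ is a Klein four-group generated by the images $\xi_0$ of $v$ and $\xi_1$ of $v_q$. These are interchanged by $q$ and fixed by $r$.

The next proposition is the source of the polynomial $p_n$.

\begin{proposition}\label{prop M}
Let $\chi$ be a $V$-equivariant algebra endomorphism of $kM$ such that $\chi(v)=vh_1$ and $\chi(u)=uh_2$ with $h_1,h_2\in kM_1$. Write $\pi(h_1)=h'+h''\ybar$ with $h',h''\in k\langle\xbar\rangle$, and let $c\in k$ be the augmentation of $h''$. Then the coefficient of $\ybar$ in $\pi(\chi(y))$ equals $p_n(c)^2$.
\end{proposition}

\begin{proof}
Since $kM$ is local, $h_1$ and $h_2$ have augmentation $1$. The $2^n$-th power map of $M$ factors through $\pi$ and sends $x$ to $1$ and $y$ to $x^2$. Hence the relation $u^2=v^{2^n}$ gives
\begin{equation}\label{eqn link}
  h_2^2=h_1^{2^n}=1+c^{2^n}+c^{2^n}x^2\,.
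\end{equation}
The normal form above shows that $M^{\langle r\rangle}=\langle u\rangle\times\langle u_q\rangle\times\langle v_1v_r\rangle\times\langle v_qv_{qr}\rangle$, the last two factors having order $2^n$. Let $\mu$ be the projection onto $\langle u\rangle$. For $m\in M^{\langle r\rangle}\cap M_1$ with $\mu(m)=u^i$ one has $\bar m=\xbar^i$. The element $h_2$ is fixed by $r$, because $u$ is. Using (\ref{eqn Brauer}), we find $a\in k$ with
\begin{equation*}
  \pi(h_2)=1+a+a\xbar\quad\text{and}\quad
  \mu(\Br_{\langle r\rangle}(h_2))^2=1+a^2+a^2u^2\,.
\end{equation*}
Applying $\mu\circ\Br_{\langle r\rangle}$ to (\ref{eqn link}) now yields $a=c^{2^{n-1}}$.

Elements of augmentation $1$ in $k\bar M$ are their own inverses. Therefore
\begin{align*}
  \pi(\chi(y))&=\ybar\,(h'+h''\ybar)(h'+h''\xbar\ybar)\,\pi(h_2)\\
  &=\ybar\,\bigl(1+c^2+c^2\xbar+h'h''(1+\xbar)\ybar\bigr)(1+a+a\xbar)\,.
\end{align*}
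The coefficient of $\ybar$ is $(1+c^2)(1+a)+c^2a=1+c^2+c^{2^{n-1}}=p_n(c)^2$.
\end{proof}

The non-abelian part is built from the group
\begin{equation*}
  K:=\langle s,t\mid[s^2,t]=[s,t^2]=[s,t]^4=1\rangle\,.
\end{equation*}
Since $s^2$ and $t^2$ are central, $s$ and $t$ invert $z:=[s,t]$. Thus $K'=\langle z\rangle$ and $K/K'\cong\ZZ^2$. The order of $z$ is $4$, as one sees by mapping $s$ and $t$ to generating reflections of the dihedral group of order $16$. In the following proposition, the case $a_3=0$ of Part~(b) is essentially the computation in \cite[Section~3]{MS24}.

\begin{proposition}\label{prop dihedral}
Let $D$ be a finite $2$-group generated by a central subgroup $Z$ and elements $s,t$ such that $s^2,t^2\in Z$ and $z=[s,t]$ has order $4$. Set $C:=st+ts\in kD$ and $I:=(z-1)kD$.

\smallskip
{\rm (a)} The element $C$ is central and generates $I$. The algebra $kD/I$ is commutative, $I^4=0$, and $I^2/I^3$ is free over $kD/I$ with basis $C^2$. Every $w\in kD$ can be written as
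\begin{equation*}
  w=a_0+a_1s+a_2t+a_3st\quad\text{with $a_i\in(kZ)[C]$.}
\end{equation*}

{\rm (b)} For $w$ as in {\rm (a)}, the element $w^2+a_3Cw$ is central. If $a_3=0$ then $w^{2^n}=a_0^{2^n}+a_1^{2^n}s^{2^n}+a_2^{2^n}t^{2^n}$.

\smallskip
{\rm (c)} If $w^2$ is central and one of $a_1+a_3t$ and $a_2+a_3s$ is a unit, then $a_3\in I$.
\end{proposition}

\begin{proof}
(a) One has $sC=s^2t+sts=Cs$, similarly $tC=Ct$, and $C=ts(z-1)$. The assertions on $I$ hold because $D'=\langle z\rangle$ and $kD$ is free over $k\langle z\rangle$. The last assertion follows from $ts=st+C$.

\smallskip
(b) Using $(st)^2=s^2t^2+Cst$, $s\cdot st+st\cdot s=Cs$ and $t\cdot st+st\cdot t=Ct$, we obtain
\begin{equation*}
  w^2=a_0^2+a_1^2s^2+a_2^2t^2+a_3^2s^2t^2+a_1a_2C+a_3C(w+a_0)\,.
\end{equation*}
This proves the first statement. For the second, raise this equation to the power $2^{n-1}$ and use $C^4=0$ and $n\ge3$.

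\smallskip
(c) By (b), the element $a_3Cw$ is central. Since $wt+tw=C(a_1+a_3t)$ and $ws+sw=C(a_2+a_3s)$, it follows that $a_3C^2=0$. Now apply (a).
\end{proof}

\begin{definition}\label{def groups}
Let $R=R_0\times R_1$ be the direct product of two cyclic groups of order $2^{n+1}$, and set $Q:=R\rtimes V$, where $q$ interchanges the two factors and $r$ acts trivially. We let $Q$ act on $M$ via $V$. Set $\Omega:=Q/R_1$, with base point $\omega_0:=R_1$. For $\omega=gR_1\in\Omega$ let $[\omega]\in V$ be the image of $g$.

Let $K^\Omega$ be the direct product of copies $\langle s_\omega,t_\omega\rangle$ of $K$, permuted by $Q$, and set $z_\omega:=[s_\omega,t_\omega]$. Define $N$ and $\Ntilde$ as the quotients of $K^\Omega\times M$ by the following relations, for all $\omega\in\Omega$:
\begin{align*}
  N:&\qquad s_\omega^{2^n}=x\,,\quad t_\omega^{2^n}=y_{[\omega]}\,;\\
  \Ntilde:&\qquad s_\omega^{2^n}=x\,,\quad t_\omega^{2^n}=y_{[\omega]q}\,.
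\end{align*}
Both sets of relations are $Q$-stable, and we set
\begin{equation*}
  G:=N\rtimes Q\,,\qquad\Gtilde:=\Ntilde\rtimes Q\,,\qquad\Gamma:=X\rtimes Q\,.
\end{equation*}
We map $G$ and $\Gtilde$ onto $\Gamma$ by the identity on $Q$, the natural map on $M$, and the trivial map on $K^\Omega$.
\end{definition}

\begin{remark}\label{rem structure}
(a) In both cases the relators generate a central subgroup which intersects $(K')^\Omega\times M$ trivially. So the derived subgroups of $N$ and $\Ntilde$ are both equal to $\prod_\omega\langle z_\omega\rangle$, with factors of order $4$. The group $M$ embeds into $N^\ab$ and $\Ntilde^\ab$, and the quotient is the free $\ZZ/2^n\ZZ$-module on the $s_\omega$ and $t_\omega$. In particular, $G$ and $\Gtilde$ are finite $2$-groups of the same order, and Section~\ref{sec graded} applies.

\smallskip
(b) The $R$-orbits on $\Omega$ are the four fibers of $\omega\mapsto[\omega]$, each of length $2^{n+1}$. Let $W\le\Ntilde^\ab$ be generated by the products of the $s_\omega$, and the products of the $t_\omega$, over these orbits. The $2^n$-th powers of these products are trivial, since $M$ has exponent $2^{n+1}$. Hence $W$ maps isomorphically onto $(\Ntilde^\ab/M)^R$, and we obtain a $Q$-stable decomposition
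\begin{equation*}
  (\Ntilde^\ab)^R=M\times W\,.
\end{equation*}

(c) A point $\omega\in\Omega$ is fixed by $R_1$ if and only if $[\omega]\in\{1,r\}$.
\end{remark}


\section{An isomorphism over an extension field}\label{sec existence}

We keep the notation of Section~\ref{sec groups}.

\begin{theorem}\label{thm existence}
If $p_n$ has a root in $k$, then there exists a graded isomorphism $kG\to k\Gtilde$.
\end{theorem}

\begin{proof}
Let $c$ be a root. We may assume that $k=\FF_2(c)$, so that $k$ is perfect. Set $b:=1+c$. Then $b^2=c^{2^{n-1}}$. Consider the following units of $kM_1$:
\begin{equation*}
  h_1:=b+cy\quad\text{and}\quad h_2:=c^2+b^2x^{-1}\,.
\end{equation*}
The element $h_2$ is fixed by $V$ and satisfies $h_2^4=1$. By (\ref{eqn x and y}), for all $g\in V$ we have
\begin{equation*}
  (\lexp{g}{h_1})^{2^n}=1+c^{2^n}(1+x^2)=1+b^4(1+x^2)=h_2^2\,.
\end{equation*}
So $\chi(v_g):=v_g\cdot\lexp{g}{h_1}$ and $\chi(u_g):=u_gh_2$ define a $V$-equivariant endomorphism $\chi$ of $kM$. On $J(kM)/J(kM)^2\cong k\otimes M$, the map $\chi-\mathrm{id}$ has image in the span of $x$ and the $y_g$, sends each $y_g$ to a multiple of $x$, and sends $x$ to $0$. Thus it is nilpotent, and $\chi$ is an automorphism.

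\smallskip
Let $E:=\langle x^2,y_q^2\rangle$. Since $yy_q=x$, the group $E$ contains $y^2$. We claim that there are $a,a_0,a_1,a_2\in kE$, with $a$ and $a_2$ of augmentation $1$, such that
\begin{equation}\label{eqn affine}
  \chi(x)=ax\quad\text{and}\quad\chi(y)=a_0+a_1x+a_2y_q\,.
\end{equation}
For the first equation take $a=h_2^2$. For the second, note that
\begin{equation*}
  h_1\cdot\lexp{q}{h_1}=b^2+c^2x+bc(y+y_q)\quad\text{and}\quad h_2=x^{-1}(b^2+c^2x)\,.
\end{equation*}
Therefore
\begin{align*}
  \chi(y)&=y\cdot h_1\cdot\lexp{q}{h_1}\cdot h_2\cdot(\lexp{q}{h_1})^{-2}\\
  &=\Bigl(y_q^{-1}(b^2+c^2x)^2+bc\,(y^2+x)(c^2+b^2x^{-1})\Bigr)(b^2+c^2y_q^2)^{-1}\,.
\end{align*}
The last factor lies in $kE$. The first summand lies in $kE\,y_q$ and has augmentation $1$, and the second lies in $kE+kE\,x$. This proves the claim.

\smallskip
Write $s=s_{\omega_0}$ and $t=t_{\omega_0}$ for the generators in $\Ntilde$. Since $s^{2^n}=x$ and $t^{2^n}=y_q$, and since $k$ is perfect, the elements $a$ and $a_i$ have $2^n$-th roots $\hat a$ and $\hat a_i$ in $k\langle s^2,t^2\rangle$. Set
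\begin{equation*}
  s':=\hat as\quad\text{and}\quad t':=\hat a_0+\hat a_1s+\hat a_2t\,.
\end{equation*}
We apply Proposition~\ref{prop dihedral} to $D=\langle s,t\rangle$. It shows that $s'$ and $t'$ have central squares, and together with (\ref{eqn affine}) it gives $(s')^{2^n}=\chi(x)$ and $(t')^{2^n}=\chi(y)$. In particular, $s'$ and $t'$ are units. Their commutator lies in $1+I$, so its fourth power is $1$.

Both $s'$ and $t'$ are fixed by $R_1$. For $\omega=gR_1$ we may thus assign
\begin{equation*}
  s_\omega\mapsto\lexp{g}{s'}\quad\text{and}\quad t_\omega\mapsto\lexp{g}{t'}\,.
\end{equation*}
These images lie in $k\langle s_\omega,t_\omega\rangle$. So they commute with $kM$ and with the images belonging to other points of $\Omega$. Together with $\chi$ they satisfy all defining relations of $N$, and we obtain a $Q$-equivariant homomorphism $\varphi\colon kN\to k\Ntilde$.

The image of $\varphi$ contains $kM$. Modulo $J(k\Ntilde)^2$, the elements of $k\langle s^2,t^2\rangle$ are scalars, so that $s'\equiv s$ and $t'\in t+ks+k$. Hence $\varphi$ is surjective modulo $J(k\Ntilde)^2$. It is therefore surjective, and bijective since $|N|=|\Ntilde|$. Extending it by the identity on $Q$ gives an isomorphism $kG\to k\Gtilde$. This isomorphism is graded because $h_1,h_2\in kM_1$.
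\end{proof}


\section{The Main Theorem}\label{sec main}

It remains to verify Condition~($*$) of Theorem~\ref{thm reduction} for $p_n$. We write $O:=k[N^\ab]$ and $\Otilde:=k[\Ntilde^\ab]$ for the largest commutative quotients of $kN$ and $k\Ntilde$. Both contain $kM$. An isomorphism $\psi\colon kN\to k\Ntilde$ induces an isomorphism $\psi^\ab\colon O\to\Otilde$.

\begin{proposition}\label{prop plane}
Let $\psi\colon kN\to k\Ntilde$ be an isomorphism such that $\psi^\ab(t_{\omega_0})$ is fixed by $R_1$. Then $\psi^\ab(y)\in kM$, and the coefficient of $\ybar$ in $\pi(\psi^\ab(y))$ is zero.
\end{proposition}

\begin{proof}
Let $\tilde I$ be the kernel of $k\Ntilde\to\Otilde$. By Remark~\ref{rem structure}(a), the $\Otilde$-module $\tilde I/\tilde I^2$ is free on the classes $\zeta_\omega$ of $z_\omega-1$. Its left and right module structures agree, since $z_\omega$ is only conjugate to $z_\omega^{\pm1}$. So the additive commutator induces a bilinear map $\{\ ,\ \}\colon\Otilde\times\Otilde\to\tilde I/\tilde I^2$. Let $\partial_\omega$ and $\partial'_\omega$ be the linear maps on $\Otilde$ which multiply a group element by its exponent in $s_\omega$ and in $t_\omega$, respectively. Evaluating on group elements shows that
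\begin{equation}\label{eqn bracket}
  \{f,f'\}=\sum_{\omega\in\Omega}\bigl(\partial_\omega(f)\partial'_\omega(f')+\partial'_\omega(f)\partial_\omega(f')\bigr)\zeta_\omega\,.
\end{equation}
The same holds for $N$, and $\psi$ respects these constructions.

Set $w:=\psi(t_{\omega_0})$ and let $f$ be its image in $\Otilde$. For $N$, Equation~(\ref{eqn bracket}) gives $\{t_{\omega_0},O\}=O\zeta_{\omega_0}$. Hence $\{f,\Otilde\}=\Otilde\eta$, where $\eta=\sum_\omega\eta_\omega\zeta_\omega$ is the image of $\zeta_{\omega_0}$. As $\eta$ belongs to a basis of $\tilde I/\tilde I^2$, some coordinate $\eta_\nu$ is a unit. By (\ref{eqn bracket}), one of $\partial_\nu(f)$ and $\partial'_\nu(f)$ is then a unit. For $\omega\neq\nu$, the elements $\{f,s_\omega\}$ and $\{f,t_\omega\}$ are multiples of $\eta$ with $\nu$-coordinate zero. So they vanish, which means that
\begin{equation}\label{eqn other planes}
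  \partial_\omega(f)=\partial'_\omega(f)=0\quad\text{for all $\omega\neq\nu$.}
\end{equation}
In particular, $\nu$ is determined by $f$ and is therefore fixed by $R_1$. By Remark~\ref{rem structure}(c), in $\Ntilde$ we have $t_\nu^{2^n}\in\{y_q,y_{qr}\}$.

We apply Proposition~\ref{prop dihedral} to $D:=\Ntilde/\langle z_\omega\mid\omega\neq\nu\rangle$ and its elements $s_\nu$, $t_\nu$, with $Z$ generated by $M$, $s_\nu^2$, $t_\nu^2$ and all $s_\omega$, $t_\omega$ for $\omega\neq\nu$. Write the image of $w$ in $kD$ as $a_0+a_1s_\nu+a_2t_\nu+a_3s_\nu t_\nu$. Its square is central, because $t_{\omega_0}^2$ is central in $N$. In $\Otilde$ we have $\partial_\nu(f)=s_\nu(a_1+a_3t_\nu)$ and $\partial'_\nu(f)=t_\nu(a_2+a_3s_\nu)$. So Proposition~\ref{prop dihedral}(c) shows that $a_3$ vanishes in $\Otilde$. Together with (\ref{eqn other planes}) this gives
\begin{equation*}
  f=f_0+f_1s_\nu+f_2t_\nu\quad\text{with $f_i\in kY$,}
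\end{equation*}
where $Y\le\Ntilde^\ab$ is generated by $M$ and all $s_\omega^2$ and $t_\omega^2$. Consequently,
\begin{equation*}
  \psi^\ab(y)=f^{2^n}=f_0^{2^n}+f_1^{2^n}x+f_2^{2^n}t_\nu^{2^n}\,.
\end{equation*}
The $2^n$-th power of an element of $Y$ is the square of an element of $M$. Thus $\psi^\ab(y)\in kM$, and by (\ref{eqn x and y}) its image under $\pi$ lies in $k+k\xbar+k\xbar\ybar$.
\end{proof}

\begin{proposition}\label{prop star}
The polynomial $p_n$ satisfies Condition~{\rm ($*$)} of Theorem~\ref{thm reduction} for the groups $G$, $\Gtilde$ and $\Gamma$ of Definition~\ref{def groups}.
\end{proposition}

\begin{proof}
Let $\psi_0\colon kG\to k\Gtilde$ be a homomorphism such that $\psi:=\inn_w\circ\psi_0\colon\kbar G\to\kbar\Gtilde$ is an $\alpha$-graded isomorphism with $\alpha$ admissible. In this proof $O$ and $\Otilde$ are formed over $\kbar$.

\smallskip
We first normalize $\alpha$. It preserves the normal subgroups $X$, $R$, $XR\langle q\rangle$ and $XR\langle r\rangle$, and so it induces the identity on $\Gamma/XR\cong V$. The only conjugates of $\langle\xi_0\rangle R_1$ are this subgroup itself and $\langle\xi_1\rangle R_0$. After replacing $w$ by $qw$ if necessary, we may assume that $\alpha$ preserves $\langle\xi_0\rangle R_1$. Then it also preserves $\langle\xi_1\rangle R_0$. Intersecting with $X$ and $R$, we see that $\alpha$ is the identity on $X$ and that $\alpha(R_1)=R_1$.

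Since $\alpha(X)=X$, the map $\psi$ restricts to an isomorphism $\kbar N\to\kbar\Ntilde$. For $g\in Q$ let $g'\in Q$ be the element with $\alpha(g)\in Xg'$. Then $\psi(g)$ is the product of a unit of $\kbar\Ntilde$ and $g'$, and hence
\begin{equation}\label{eqn equivariance}
  \psi^\ab(\lexp{g}{f})=\lexp{g'}{\psi^\ab(f)}\quad\text{for all $f\in O$.}
\end{equation}
The map $g\mapsto g'$ preserves $R$ and $R_1$ and is the identity modulo $R$. In particular, Proposition~\ref{prop plane} applies to $\psi$, and $\psi^\ab(\kbar M)\subseteq\Otilde^R$.

\smallskip
Let $\beta\colon\Otilde^R\to\kbar[M\times W]\to\kbar M$ be the composition of $\Br_R$ with the projection along $W$, see Remark~\ref{rem structure}(b). It is $Q$-equivariant and restricts to the identity on $\kbar M$. It preserves the grading by $X$, since $W$ has trivial image in $X$. So, by (\ref{eqn equivariance}) and the normalization of $\alpha$, the endomorphism
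\begin{equation*}
  \chi:=\beta\circ\psi^\ab|_{\kbar M}
\end{equation*}
of $\kbar M$ is $V$-equivariant and preserves the grading by $X=M/M_1$. It therefore satisfies the hypothesis of Proposition~\ref{prop M}. Let $h_1$ and $c\in\kbar$ be as defined there. By Proposition~\ref{prop plane} we have $\chi(y)=\psi^\ab(y)$, and the two propositions together give $p_n(c)=0$.

\smallskip
Finally we show that $c\in k$. Let $\langle\kappa\rangle$ be cyclic of order $2^{n+1}$. The defining relations show that there is a homomorphism $\theta\colon\Gtilde\to\langle\kappa\rangle$ which is trivial on $Q$ and on all $s_\omega$ and $v_g$, and which satisfies $\theta(t_\omega)=\kappa$ and $\theta(u_g)=\kappa^{2^n}$. On $\Ntilde^\ab$ it is constant on $R$-orbits and trivial on $W$. So $\theta\circ\beta=\theta$ on $\Otilde^R$, by (\ref{eqn Brauer}). On $M$ it factors through $\pi$, with $\theta(x)=1$ and $\theta(y)=\kappa^{2^n}$. As $\kbar\langle\kappa\rangle$ is commutative, we obtain
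\begin{equation*}
  \theta(\psi_0(v))=\theta(\psi(v))=\theta(\chi(v))=\theta(h_1)=1+c+c\kappa^{2^n}\,.
\end{equation*}
The left hand side has coefficients in $k$. Hence $c\in k$.
\end{proof}

\begin{theorem}\label{thm main}
Let $n\ge3$, let $G$, $\Gtilde$ and $\Gamma$ be as in Definition~\ref{def groups}, and let $G_d$ and $\Gtilde_d$ be the associated finite $2$-groups of Definition~\ref{def graded}(b). There exists $d_0$ such that, for every $d\ge d_0$ and every field $k$ of characteristic $2$, the following are equivalent:

\smallskip
{\rm (i)} The $k$-algebras $kG_d$ and $k\Gtilde_d$ are isomorphic.

\smallskip
{\rm (ii)} The polynomial $T^{2^{n-2}}+T+1$ has a root in $k$.
\end{theorem}

\begin{proof}
If (ii) holds, then the graded isomorphism of Theorem~\ref{thm existence} extends to an isomorphism $kG_d\to k\Gtilde_d$ for every $d$. Conversely, by Proposition~\ref{prop star} we may apply Theorem~\ref{thm reduction}. It provides $d_0$, independent of $k$, such that (i) implies (ii) for $d\ge d_0$.
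\end{proof}


\section{Consequences of the Main Theorem}\label{sec consequences}

For suitable $n$, Condition~(ii) of Theorem~\ref{thm main} singles out one finite field.

\begin{corollary}\label{cor fields}
For every $m\ge1$ there exist finite $2$-groups $H_1$ and $H_2$ such that, for every field $k$ of characteristic $2$, one has $kH_1\cong kH_2$ if and only if $k$ contains a field with $2^{2^m}$ elements. In particular, there exist finite $2$-groups with
\begin{equation*}
  \FF_4H_1\cong\FF_4H_2\quad\text{and}\quad\FF_2H_1\not\cong\FF_2H_2\,.
\end{equation*}
\end{corollary}

\begin{proof}
Set $e:=2^{m-1}$ and apply Theorem~\ref{thm main} with $n=e+2$. Every root $c$ of $p_n$ satisfies $c^{2^e}=c+1$, and hence $c^{2^{2e}}=c$. So $c$ lies in $\FF_{2^{2e}}$ but not in its unique maximal subfield $\FF_{2^e}$. Thus $\FF_2(c)=\FF_{2^{2^m}}$.
\end{proof}

By \cite{GR}, two finite $2$-groups with isomorphic group algebras over some field of characteristic $2$ have isomorphic group algebras over some finite field of characteristic $2$. This finite field has to depend on the groups.

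\begin{corollary}\label{cor no test field}
Let $k_0$ be a field of characteristic $2$ such that $\bar\FF_2H_1\cong\bar\FF_2H_2$ implies $k_0H_1\cong k_0H_2$, for all finite $2$-groups $H_1$ and $H_2$. Then $k_0$ contains $\FF_{2^{2^m}}$ for every $m$. In particular, $k_0$ is infinite.
\end{corollary}

\begin{proof}
Apply the hypothesis to the groups of Corollary~\ref{cor fields}.
\end{proof}

\begin{remark}
(a) The groups $G$ and $\Gtilde$ and the isomorphism in Theorem~\ref{thm existence} are explicit. The bound $d_0$ comes from a compactness argument, and we have not computed it.

\smallskip
(b) Our results concern the implication (\ref{eqn question}) for a pair of groups. We do not claim that $G_d$ is determined by $\FF_2G_d$ among all finite groups.

\smallskip
(c) Proposition~\ref{prop dihedral} is specific to characteristic $2$. Our construction does not decide (\ref{eqn question}) for odd $p$.
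\end{remark}


\end{document}
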